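\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\st}{\preccurlyeq^{st}}
\DeclareMathOperator{\lcm}{lcm}

\title[Stably embedded ordered abelian groups]{Stably Embedded Ordered Abelian Groups\\ via the Chinese Remainder Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hils, Liccardo and Touchard proved that an ordered abelian group satisfying their conditions (UR) and (M) is stably embedded exactly when it is maximal and its regular ribs and regular spine are stably embedded. We give a short proof from first principles, in which the Chinese remainder theorem replaces the quantifier elimination of Cluckers and Halupczok. The argument also covers elementary pairs, and it works for every convex valuation satisfying (M).
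\end{abstract}

\maketitle

\section*{Introduction}

A structure is \emph{stably embedded} if parameters from elementary extensions define no new subsets of its cartesian powers, or equivalently if all types over it are definable. Stable structures have this property, and so do some ordered ones, such as $(\Z,+,<)$ and $(\mathbb{R},+,<)$. For a large class of ordered abelian groups, Hils, Liccardo and Touchard \cite{HLT} reduced the question to the pieces into which a valuation cuts the group. This note proves their theorem by elementary means.

\subsection*{The class of groups and the main result}
The definable convex subgroups of an ordered abelian group $G$ determine a valuation, called the regular valuation. Its value set is the regular spine and its graded pieces are the regular ribs. Condition (UR) asks that this valuation be definable. Condition (M) asks that every coset of $mG$ contain an element of greatest value, for every $m$.

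\begin{maintheorem}[{\cite[Theorem 2.28]{HLT}}]
Let $G$ be an ordered abelian group with \textup{(UR)} and \textup{(M)}. Then $G$ is stably embedded if and only if the following hold: $G$ is maximal for the regular valuation, each regular rib is a stably embedded ordered abelian group, and the regular spine, coloured by the theories of the ribs, is a stably embedded coloured chain.
\end{maintheorem}

We prove this in Theorem~\ref{main}. The version for pairs \cite[Theorem 2.27]{HLT} is obtained on the way, in Theorem~\ref{pairs}. The proofs use only compactness, back-and-forth and Zorn's lemma. The works cited below are cited for credit, and no result from them is needed.

\subsection*{Relative quantifier elimination}
The proof in \cite{HLT}, the only earlier one we know, rests on the quantifier elimination for all ordered abelian groups \cite{CH}. It also uses the description of definable convex subgroups in \cite{DF}, the theory of regular groups, and a theorem on short exact sequences \cite{ACGZ}. Each kind of formula left by the elimination is then treated by its own case analysis.

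We eliminate quantifiers down to the \emph{skeleton}, the disjoint union of the ribs, and do not look inside the ribs. Inequalities, negations and colours are then all absorbed by the skeleton. What remains is a system of congruences modulo subgroups $V+mG$ with $V$ convex, and such a system is solvable as soon as any two of its members are. The skeleton also carries an everywhere defined addition, which replaces the case analysis by one identity: adding a suitable external parameter to an element translates its leading term.

The closest precedent for this reduction is Touchard's work on valued vector spaces \cite{Tou}, which passes first to the skeleton and then to the spine and the ribs; congruences do not occur there. For leading terms in valued fields, see \cite{Fle}. Our Lemma~\ref{crt} is a variant of the classical Chinese remainder theorem for arbitrary moduli \cite{Ore}, and Lemma~\ref{fv} is a standard statement in the style of \cite{FV}; compare \cite[Section 2]{Tou}.

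\subsection*{Maximality}
In \cite{HLT}, pseudo-completeness is passed from $G$ to $G/mG$ by a transfinite lifting of sequences. We use instead a minimal ball, as in Prie\ss-Crampe's ultrametric fixed point theorem \cite{PC}. Three ideas are retained from \cite{HLT}: the use of best approximations, the adaptation of Kaplansky's argument \cite{Kap} in Lemma~\ref{imm}, and the comparison with a Hahn product in Corollary~\ref{cons}(2).

\subsection*{Plan of the paper}
Section~\ref{S1} introduces skeleta and characterises maximality. Section~\ref{S2} contains the quantifier elimination and the two theorems. Section~\ref{S3}, which is not needed for them, answers a question of \cite{HLT} by a counter-example.

\section{Notation and preliminaries}\label{S1}

We take $0\in\N$, and ``definable'' allows parameters. If $M\preccurlyeq N$, a \emph{trace} is a set $X\cap M^k$ with $X$ definable in $N$. We write $M\st N$ if every trace is definable in $M$; the same then holds in imaginary sorts. Thus $M$ is stably embedded if $M\st N$ for all $N\succcurlyeq M$.

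\subsection{Ordered valued groups}

\begin{definition}
An \emph{ordered valued group} is an ordered abelian group $G$ with a surjection $v$ onto a chain $\Gamma$ with greatest element $\infty$, such that each $C_\gamma=\{x: v(x)\geq\gamma\}$ is a convex subgroup and $C_\infty=0$. Its language is that of ordered groups together with the relation $v(x)\leq v(y)$.

Put $V_\gamma=\{x:v(x)>\gamma\}$ for $\gamma<\infty$, and $V_\infty=0$. The \emph{rib} at $\gamma$ is the ordered group $R_\gamma=C_\gamma/V_\gamma$. The \emph{spine} is the chain $\Gamma$ with a colour $P_\theta=\{\gamma: R_\gamma\models\theta\}$ for each sentence $\theta$ of ordered groups.

We say that $G$ satisfies (M) if, for all $x\in G$ and $m\in\N$, the following maximum exists:
\[ v_m(x)=\max\{v(y): y\in x+mG\}. \]
\end{definition}

By convexity, $v(nx)=v(x)$ for $n\neq0$. Under (M) we have $v_0=v\leq v_m$ and $v_m(x\pm y)\geq\min(v_m(x),v_m(y))$, with equality when $v_m(x)\neq v_m(y)$.

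The \emph{regular valuation} of an ordered abelian group $G$ is given by: $v(x)>v(y)$ if and only if some convex subgroup definable in $(G,+,<)$ contains $x$ but not $y$. Condition (UR) says that this relation is definable in $(G,+,<)$. The group then has the same definable sets and the same elementary extensions with or without $v$. The extended valuation is again the regular one, since for each formula it is a first-order statement that its instances which define convex subgroups separate $x$ from $y$ only when $v(x)>v(y)$. This is our only use of (UR).

\emph{From now on, $G$ is any ordered valued group satisfying} (M). Primes mark the objects attached to an elementary extension $G'$.

\begin{example}\label{hahn}
A \emph{ball} is a coset of some $C_\gamma$, and $G$ is \emph{spherically complete} if every non-empty chain of balls has a common point. Given non-zero ordered abelian groups $(R_\gamma)_{\gamma<\infty}$, their \emph{Hahn product} consists of the elements of $\prod R_\gamma$ with well-ordered support, ordered lexicographically and valued by the least element of the support. Its ribs are the $R_\gamma$. It satisfies (M): erase the coordinates divisible by $m$. It is spherically complete: a chain of balls prescribes compatible initial segments of coordinates, whose union has well-ordered support, and the other coordinates may be set to $0$.
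\end{example}

\subsection{The skeleton}

The \emph{skeleton} of $G$ is the disjoint union $R=\bigsqcup_{\gamma\in\Gamma}R_\gamma$, with projection $\pi\colon R\to\Gamma$. Its language consists of the preorder $\pi(r)\leq\pi(s)$ and of relations for the addition and the order within each rib. We write $0_\gamma$ for the zero of $R_\gamma$. The skeleton is interpretable in $G$, and skeleta form an elementary class by Example~\ref{hahn}.

\begin{lemma}\label{fv}
Uniformly in all skeleta, every formula is equivalent to a Boolean combination of formulas of two kinds:
\begin{enumerate}
\item[(a)] $\chi(\pi(r_1),\dots,\pi(r_k))$, where $\chi$ is a formula of the spine;
\item[(b)] ``$r_{i_1},\dots,r_{i_j}$ lie in one rib and satisfy $\theta$ there'', where $j\geq1$ and $\theta$ is a formula of ordered groups.
\end{enumerate}
\end{lemma}

\begin{proof}
These formulas include the atomic ones. By compactness, it suffices to show that agreement on them is a back-and-forth relation between $\omega$-saturated skeleta. Let $\bar r$ and $\bar r'$ agree, and let $s$ be given. If $s$ lies in the rib of some $r_i$, choose $s'$ in the rib of $r_i'$ with the corresponding type, in that rib, over the entries of $\bar r'$ lying in it. Otherwise, choose $\gamma'$ such that $(\pi(\bar r'),\gamma')$ and $(\pi(\bar r),\pi(s))$ have the same type in the spines. The colours make the ribs at $\gamma'$ and $\pi(s)$ elementarily equivalent, so the former contains an $s'$ with the type that $s$ has in the latter.
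\end{proof}

\begin{corollary}\label{skel}
Let $G\preccurlyeq G'$. Then $R\st R'$ if and only if $\Gamma\st\Gamma'$ and $R_\gamma\st R'_\gamma$ for all $\gamma\in\Gamma$.
\end{corollary}

\begin{proof}
($\Leftarrow$) Consider formulas (a) and (b) with parameters from $R'$. The trace of (a) is the preimage of a trace on the spine. In (b) we may assume that both a variable and a parameter $\beta$ occur. The trace is then empty if $\pi(\beta)\notin\Gamma$, and otherwise it is given by a trace on the rib $R_{\pi(\beta)}$.

($\Rightarrow$) Identify $\gamma$ with $0_\gamma$. A trace on $R_\gamma^k$ or on $\Gamma^k$ is definable in $R$, hence by a Boolean combination of formulas (a) and (b) with parameters from $R$. On $R_\gamma^k$, each of these is constant or a formula of the ordered group $R_\gamma$. On $\Gamma^k$, a non-constant formula (b) says either that certain variables equal a parameter, or that they coincide and have the colour $P_{\theta(0,\dots,0)}$. Both are formulas of the spine.
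\end{proof}

\subsection{Maximality and gaps}

An extension $H\supseteq G$ of valued abelian groups is \emph{immediate} if it has the same values and the same ribs. Equivalently, for each non-zero $h\in H$ there is $g\in G$ with $v(h-g)>v(h)$. The group $G$ is \emph{maximal} if it has no proper immediate extension.

\begin{definition}
A \emph{best $m$-approximation} of $a\in G'\succcurlyeq G$ is an element $g\in G$ maximising $v_m(a-g)$. An \emph{$m$-gap} of $G$ is a function $f\colon G\to\Gamma$ with no maximum such that
\[ f(x)<f(y)\ \Longrightarrow\ v_m(x-y)=f(x). \]
\end{definition}

If $a$ has no best $m$-approximation, then $x\mapsto v_m(a-x)$ is an $m$-gap, by the ultrametric inequality; note that its values lie in $\Gamma$. For $m=0$, the definition and this remark apply to $a$ in any valued group extending $G$.

\begin{lemma}\label{imm}
If $H\supseteq G$ is immediate, no $a\in H\setminus G$ has a best $0$-approximation. Conversely, if $a\in G'\succcurlyeq G$ has none, then $G+\Z a$ is a proper immediate extension of $G$.
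\end{lemma}

\begin{proof}
The first statement is the definition of immediacy, applied to the elements $a-g$. For the second, clearly $a\notin G$. Let $g\in G$ and $n\neq0$. By (M), choose $c\in G$ maximising $v(nc-g)$. Then choose $b\in G$ with $v(a-b)>v(a-c)$. We get
\[ v\big((na-g)-(nb-g)\big)=v(a-b)>v(b-c)=v\big((nb-g)-(nc-g)\big)\geq v(nb-g). \]
Hence $v(na-g)=v(nb-g)$, and $nb-g\in G$ approximates $na-g$ as required.
\end{proof}

\begin{proposition}\label{max}
The following are equivalent:
\begin{enumerate}
\item $G$ is maximal;
\item every element of every $G'\succcurlyeq G$ has a best $0$-approximation;
\item $G$ is spherically complete;
\item $G$ has no $m$-gap, for any $m\in\N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Lemma~\ref{imm} gives (4)$\Rightarrow$(1)$\Rightarrow$(2).

(2)$\Rightarrow$(3). By compactness, a chain of balls has a common point $a$ in some $G'\succcurlyeq G$. A best $0$-approximation of $a$ is at least as close to $a$ as the centre of any of these balls, so it lies in all of them.

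(3)$\Rightarrow$(4). Let $f$ be an $m$-gap, and put $B_x=x+C_{f(x)}$. The definition of a gap gives
\begin{equation}\label{lip}
f(y)\geq\min\big(f(x),v_m(x-y)\big)\quad\text{for all }x,y\in G.
\end{equation}
So $y\in B_x$ implies $B_y\subseteq B_x$. By (3) and Zorn's lemma, some $B_x$ is minimal among these balls. Choose $y$ with $f(y)>f(x)$, and by (M) choose $z\in y+mG$ with $v(x-z)=v_m(x-y)=f(x)$. Then $z\in B_x$, and $f(z)\geq f(y)>f(x)$ by \eqref{lip}. Thus $B_z\subsetneq B_x$, a contradiction.
\end{proof}

\section{The characterisation of stable embeddedness}\label{S2}

\subsection{Leading terms}

An element $r\in R_\gamma$ is a coset of $V_\gamma$ in $G$. Addition of cosets extends the additions of the ribs to a commutative operation on all of $R$, where $r+s=r$ if $\pi(r)<\pi(s)$. This operation is definable in $R$, and $\pi(r+s)=\min(\pi(r),\pi(s))$. Negatives and integer multiples are taken in the ribs. For $x\in G$, $r\in R$ and $m\in\N$, write
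\[ x\equiv_m r\quad\text{for}\quad x\in r+mG. \]
Such congruences can be added. Also, $x\equiv_m r$ implies $\pi(r)\leq v_m(x)$.

\begin{definition}
An \emph{$m$-leading term} of $x$ is a $\rho\in R$ with $x\equiv_m\rho$ and $\pi(\rho)=v_m(x)$.
\end{definition}

Leading terms exist by (M): take $y\in x+mG$ of greatest value, and its class in $R_{v(y)}$.

\begin{lemma}\label{lead}
Let $x\in G$ and $r\in R_\gamma$.
\begin{enumerate}
\item If $\rho$ is an $m$-leading term of $x$, then $x\equiv_m r$ if and only if $\gamma\leq\pi(\rho)$ and $r-\rho\in mR_\gamma$.
\item If $x\equiv_m r$, then $r$ is an $m$-leading term of $x$ if and only if $\gamma=\infty$ or $r\notin mR_\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C_\gamma\cap mG=mC_\gamma$, an element $s\in R_\gamma$ satisfies $0\equiv_m s$ exactly when $s\in mR_\gamma$. In (1), both sides imply $\gamma\leq\pi(\rho)$, and in that case $x\equiv_m r$ is equivalent to $0\equiv_m r-\rho$. In (2), let $\gamma<\infty$. Then $v_m(x)>\gamma$ means $x\in V_\gamma+mG$, which is equivalent to $0\equiv_m r$.
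\end{proof}

\subsection{Quantifier elimination relative to the skeleton}

\begin{lemma}[Chinese remainder theorem]\label{crt}
Let $H_1\supseteq\dots\supseteq H_k$ be subgroups of $G$, let $m_i\in\N$, and let $X_i$ be a coset of $H_i+m_iG$. If the $X_i$ meet pairwise, they have a common point.
\end{lemma}

\begin{proof}
By induction and translation, we may assume that $0\in X_2\cap\dots\cap X_k$. This intersection then contains $nG$, where $n=\lcm(m_2,\dots,m_k)$. View $X_1$ as an element of $A=G/(H_1+m_1G)$. For $j\geq2$, it meets $X_j=H_j+m_jG$ and $H_j\subseteq H_1$, so it belongs to $m_jA$. By B\'ezout's identity, $\bigcap_{j\geq2}m_jA=nA$ in any abelian group $A$. Hence $X_1$ meets $nG$.
\end{proof}

Consider the two-sorted structure $(G,R)$ formed by the ordered group, the skeleton and the relation $x\in r$. It is interpretable in the valued group $G$, and it defines $v$.

\begin{theorem}\label{qe}
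Let $\phi(\bar x,\bar s)$ be a formula, with $\bar x$ ranging over $G$ and $\bar s$ over $R$. There are $\Z$-linear forms $\ell_1,\dots,\ell_k$, numbers $m_1,\dots,m_k\in\N$ and a formula $\psi$ of the skeleton such that, in every ordered valued group satisfying \textup{(M)},
\[ \phi(\bar x,\bar s)\iff\psi(\rho_1,\dots,\rho_k,\bar s) \]
whenever each $\rho_i$ is an $m_i$-leading term of $\ell_i(\bar x)$.
\end{theorem}

\begin{proof}
Call $\phi$ \emph{good} if it has such a description. Formulas of the skeleton are good. So are $\ell(\bar x)=0$ and $\ell(\bar x)>0$, which can be read off the $0$-leading term. By Lemma~\ref{lead}(1), so is $\ell(\bar x)\equiv_m s$. Good formulas are closed under Boolean combinations, under quantification over $R$, and under substitution of $\emptyset$-definable functions of the skeleton for $\bar s$. It remains to treat $\exists x\,\phi(x,\bar y,\bar s)$ with $\phi$ good.

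Write $\ell_i=n_ix+t_i$, where $t_i$ is a linear form in $\bar y$. By Lemma~\ref{lead}(2), our formula is equivalent to
\[ \exists\bar r\,\Big(\psi'(\bar r,\bar s)\ \wedge\ \exists x\bigwedge_i n_ix+t_i\equiv_{m_i}r_i\Big), \]
where $\psi'$ adds to $\psi$ that each $r_i$ is $0_\infty$ or is not divisible by $m_i$ in its rib. So it suffices to show that the part beginning with $\exists x$ is good.

The congruences with $n_i=0$ can be moved outside the quantifier. Since the groups $G/V_\gamma$ are torsion-free, $z\equiv_m r$ is equivalent to $dz\equiv_{|d|m}dr$ for $d\neq0$. We may therefore assume that all $n_i$ equal the same $n>0$. Replacing $nx$ by $x$ and adding the congruence $x\equiv_n0_\infty$, we may assume $n=1$.

The $i$-th congruence now says that $x$ lies in $r_i-t_i+m_iG$, a coset of $V_{\pi(r_i)}+m_iG$. The groups $V_\gamma$ form a chain, so Lemma~\ref{crt} gives
\[ \exists x\bigwedge_i x+t_i\equiv_{m_i}r_i\quad\iff\quad\bigwedge_{i,j}\ t_i-t_j\equiv_{\gcd(m_i,m_j)}r_i-r_j. \]
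The right-hand side is good.
\end{proof}

\begin{corollary}\label{cons}
\begin{enumerate}
\item Every subset of $R^k$ definable in $(G,R)$ is definable in $R$.
\item No $m$-gap of $G$ is definable.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply Theorem~\ref{qe} with $\bar x$ standing for the parameters from $G$.

For (2), let $\widetilde G$ be the Hahn product of the ribs of $G$. It satisfies (M) and has the same skeleton as $G$, so $\widetilde G\equiv G$ by Theorem~\ref{qe} applied to sentences. By Example~\ref{hahn} and Proposition~\ref{max}, $\widetilde G$ has no $m$-gap. For each formula, the statement that none of its instances defines an $m$-gap is first-order, so it also holds in $G$.
\end{proof}

\subsection{The transfer principle}

\begin{theorem}\label{pairs}
Let $G$ be an ordered valued group satisfying \textup{(M)}, and let $G\preccurlyeq G'$. Then $G\st G'$ if and only if
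\begin{enumerate}
\item[(i)] every $a\in G'$ has a best $m$-approximation in $G$, for every $m\in\N$, and
\item[(ii)] $\Gamma\st\Gamma'$, and $R_\gamma\st R'_\gamma$ for every $\gamma\in\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary~\ref{skel}, condition (ii) says that $R\st R'$.

($\Rightarrow$) If $a$ had no best $m$-approximation, the $m$-gap $x\mapsto v_m(a-x)$ would be a trace. It would then be definable, contrary to Corollary~\ref{cons}(2). A trace on $R^k$ is definable in $(G,R)$, hence in $R$ by Corollary~\ref{cons}(1).

($\Leftarrow$) Let $X\subseteq G^n$ be a trace. By Theorem~\ref{qe}, there are $\ell_i$, $m_i$, $\psi$ and $a_i\in G'$ such that $\bar x\in G^n$ lies in $X$ exactly when $\psi$ holds in $R'$ of $m_i$-leading terms of the elements $\ell_i(\bar x)+a_i$. By (i), write $a_i=g_i+b_i$, where $g_i\in G$ is a best $m_i$-approximation of $a_i$. Fix an $m_i$-leading term $\beta_i\in R'$ of $b_i$.

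For $y\in G$ we have $v_{m_i}(b_i+y)\leq v_{m_i}(b_i)$, and therefore
\[ v_{m_i}(b_i+y)=\min\big(v_{m_i}(b_i),v_{m_i}(y)\big). \]
So if $\rho\in R$ is an $m_i$-leading term of $y$, then $\beta_i+\rho$ is an $m_i$-leading term of $b_i+y$. By (ii), the trace
\[ Y=\{\bar\rho\in R^k: R'\models\psi(\beta_1+\rho_1,\dots,\beta_k+\rho_k)\} \]
is definable in $R$. Now $\bar x\in X$ if and only if there is $\bar\rho\in Y$ such that each $\rho_i$ is an $m_i$-leading term of $\ell_i(\bar x)+g_i$. This defines $X$ in $G$.
\end{proof}

\begin{remark}
In \cite[Theorem 2.27]{HLT}, condition (i) is phrased differently. For $m=0$, it says that $G$ has no proper immediate extension inside $G'$, by Lemma~\ref{imm}. For any $m$, it says that each pseudo-Cauchy sequence of $(G/mG,v_m)$ with a pseudo-limit in $G'/mG'$ has one in $G/mG$. Indeed, a best approximation of a pseudo-limit is again a pseudo-limit. Conversely, if $a$ has no best approximation, choose $g_i\in G$ with $v_m(a-g_i)$ strictly increasing and cofinal in $v_m(a-G)$. This sequence has the pseudo-limit $a$ and has none in $G$.
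\end{remark}

\begin{theorem}\label{main}
An ordered valued group $G$ satisfying \textup{(M)} is stably embedded if and only if it is maximal and its spine and all its ribs are stably embedded. In particular, the Main Theorem holds.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{pairs} to all $G'\succcurlyeq G$. By Proposition~\ref{max}, condition (i) holds for all $G'$ exactly when $G$ is maximal. Any elementary extension of $\Gamma$, or of $R_\gamma$, embeds elementarily over it into $\Gamma'$, or $R'_\gamma$, when $G'$ is sufficiently saturated. So condition (ii) holds for all $G'$ exactly when the spine and the ribs are stably embedded.

For the Main Theorem, take for $v$ the regular valuation. By (UR), naming it does not affect stable embeddedness.
\end{proof}

\section{A counter-example}\label{S3}

For groups with (UR) and (M), \cite[Question 2.33]{HLT} asks whether $G\st G'$ as soon as all cuts of $G$ realised in $G'$ are definable. The answer is negative. We modify \cite[Example 3.3]{HLT}, using Theorem~\ref{qe} to make the extension elementary.

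\begin{example}
Let $G=\bigoplus_\omega\Z$, ordered lexicographically and valued by the first non-zero coordinate. We have $v(x)>v(y)$ if and only if some $z$ with $0<z\leq|y|$ is such that $[z-2|x|,z+2|x|]$ misses $2G$. So the archimedean valuation $v$ is definable. It is therefore the regular valuation, and (UR) holds.

Let $u$ be an odd non-standard element of some $\mathcal{Z}\succcurlyeq\Z$. Order and value in the same way the group
\[ G'=\{h\in\mathcal{Z}^\omega: \text{for some $n\geq1$ and $k\in\Z$, $nh_i=ku$ for almost all $i$}\}. \]
Both $G$ and $G'$ are pure subgroups of $\mathcal{Z}^\omega$ that are closed under truncation. Hence both satisfy (M), and in both the first coordinate not divisible by $m$ is an $m$-leading term, with $0_\infty$ if there is no such coordinate. Lemma~\ref{fv} gives $R\preccurlyeq R'$, so $G\preccurlyeq G'$ by Theorem~\ref{qe}.

An element of $G'$ with only standard coordinates has $k=0$, and so lies in $G$. Thus any $h\in G'\setminus G$ has a first non-standard coordinate $h_i$. The element $g=(h_0,\dots,h_{i-1},0,\dots)$ is a best $0$-approximation of $h$. The cut of $h$ over $G$ is the upper or lower edge of the ball $g+C_i$, so it is definable.

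However, for $a=(u,u,\dots)\in G'$, the values $v_2(a-g)$ with $g\in G$ are exactly the finite ones. So $a$ has no best $2$-approximation, and $G$ is not stably embedded in $G'$ by Theorem~\ref{pairs}. In particular, the case $m=0$ of condition (i) does not imply the other cases, even for elementary pairs.
\end{example}

\end{document}
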